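\documentclass[11pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,url}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Binomial coefficients without divisors near $n$]{A short construction of binomial coefficients without divisors near $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Naprienko, Pratt and Zaharescu answered a question of Erd\H{o}s and Graham by finding binomial coefficients $\binom{n}{k}$ with no divisor in $(241n\log\log k/\log k,\,n]$. We give a short proof of their theorem, in the same range $k\ll(\log\log n)^{1/2}$ and for the longer interval $(nk^{-\kappa},n]$, where $\kappa>0$ is absolute. The argument consists of a greedy matching, Brun's pure sieve, and a single exponential sum estimate.
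\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

For integers $1\le k<n$, write
\[
F(n)\coloneqq n(n-1)\cdots(n-k+1),\qquad\text{so that}\qquad \binom nk=\frac{F(n)}{k!}.
\]
The numerator has $k$ visible divisors close to $n$, and Erd\H{o}s asked whether one of them always survives the division by $k!$. Schinzel \cite{Sch} showed that none does when $(n,k)=(99215,15)$. Erd\H{o}s and Graham \cite{EG} later raised a weaker question (see also \cite{Bloom}).

\begin{question}\label{q:main}
Does some absolute constant $c>0$ have the property that $(cn,n]$ contains a divisor of $\binom nk$ whenever $1\le k<n$?
\end{question}

Bui, Naprienko, Pratt and Zaharescu \cite{BNPZ} proved that such a divisor exists when $n$ is large and $\exp((\log n)^{2/3+\epsilon})\le k\le n/2$, but that the answer in general is no. We are concerned with the second result, their main theorem \cite[Theorem 1.4]{BNPZ}. It provides infinitely many $\binom nk$ with no divisor in
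\begin{equation}\label{eq:old}
\Big(n\cdot\frac{241\log\log k}{\log k},\,n\Big],
\end{equation}
where $k$ can be placed in $(K/2,K]$ for any $K$ between a large constant and a small multiple of $(\log\log n)^{1/2}$. Theirs is the only earlier proof known to us. We give a much shorter one, which also yields more.

\begin{theorem}\label{thm:main}
Let $\kappa=1/30000$. For every sufficiently large $K$ there is an integer $k\in(K/2,K]$ with the following property. Whenever $K\le\frac1{10}(\log\log x)^{1/2}$, there is an integer $n\in(x,2x]$ such that $\binom nk$ has no divisor in
\[
\big(nk^{-\kappa},\,n\big].
\]
\end{theorem}

For large $k$ this interval contains \eqref{eq:old}. Since $x$ may be any number satisfying the stated inequality, Theorem \ref{thm:main} contains \cite[Theorem 1.4]{BNPZ}, including its uniformity in $K$. The largest permitted $K$ gives the following.

\begin{corollary}
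Infinitely many binomial coefficients $\binom nk$ with $k\asymp(\log\log n)^{1/2}$ have no divisor in $(n(\log\log n)^{-\kappa/3},n]$.
\end{corollary}

We quote four classical results: the prime number theorem, Mertens's estimates, the Erd\H{o}s--Tur\'an inequality, and Weil's bound for exponential sums in one variable. No result of \cite{BNPZ} is used, although several of its ideas are.

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation. Section \ref{sec:outline} sketches the proof and explains which parts come from earlier work. Section \ref{sec:cover} constructs $k$ and an arithmetic progression for $n$. In Section \ref{sec:key} we deduce Theorem \ref{thm:main} from three propositions. Two of them are proved in Section \ref{sec:sieve}, and the third in Section \ref{sec:exp}.

\section{Notation and conventions}\label{sec:notation}

All implied constants are absolute. The letters $p,q,Q$ denote primes, $n\sim x$ stands for $x/2<n\le x$, and $e(\theta)=e^{2\pi i\theta}$. As usual, $\omega(d)$ counts the distinct prime factors of $d$, and $\varphi$ is Euler's function. The \emph{$k$-smooth part} of a positive integer is its largest divisor composed of primes $\le k$. In a fraction $\overline r/D$, the bar denotes inversion modulo $D$.

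Throughout, $K$ is sufficiently large and $B\coloneqq K^\kappa$. In Section \ref{sec:cover}, $o(1)$ refers to $K\to\infty$. Afterwards it refers to $x\to\infty$, uniformly in $k$.

\section{Outline of the proof}\label{sec:outline}

We keep the two-step plan of \cite{BNPZ}. As is recorded there, Tao independently proposed a similar plan.

\subsection{The ``covering'' problem}

The first step finds a progression of $n$ on which $\binom nk$ has no prime factor $\le k$, and on which every $n-i$ loses a factor of at least $B$ to $k!$. Following Schinzel \cite{Sch}, one turns this into a problem of covering integers in $[1,k]$ by residue classes.

We use the same three kinds of primes as \cite{BNPZ}. Prime factors of integers just below $k$ cover the most constrained positions. Primes just below $k$ repair the damage this causes. These last primes are themselves covered by one auxiliary prime $Q$, a device of Erd\H{o}s (see \cite[p.~203]{Sch}).

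In \cite{BNPZ}, a small position $j$ is covered by a prime factor of the particular integer $k-j+1$, so each of these integers has to factor well. Arranging this takes the large sieve, smooth numbers in progressions, and a sieve bound for prime pairs. We let $j$ use a prime factor of \emph{any} of $k,k-1,\dots,k-j+1$. Then only cumulative counts of primes matter, and all of them are large enough if $k$ is chosen where a certain partial sum is maximal.

\subsection{The ``divisor'' problem}

The second step sieves the progression so that $\binom nk$ has no small prime factors, and shows that few of the remaining $n$ admit a divisor $d\in(n/B,n]$ of $\binom nk$. Given such a $d$, let $r=\gcd(d,n-i)$ be the largest of its $k$ components, and write
\[
d=rD,\qquad n-i=rt.
\]
Then $t$ and $D$ have about the same size. If $D\le x^{1/3}$, this is a coincidence between two small divisors, and is easily shown to be rare. This is the divisor switching of \cite[Proposition 6.2]{BNPZ}.

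If $D>x^{1/3}$, we regard $(r,t)$ as a point on a hyperbola $rt\equiv a\pmod D$, and we sieve \emph{all} the points of this hyperbola in a box. This is the main simplification. The variable $r$ now runs over an interval, so its lack of small prime factors never has to be detected inside an exponential sum. (Upper bound sieves have served this purpose at least since Hooley \cite{Hoo}.) Moreover, $r$ is at least as large as every prime factor of $D$. After discarding a few $n$, we can therefore apply the $q$-van der Corput method of Heath-Brown and Graham--Ringrose \cite{GR,HB} in every case.

That method, and the preliminary removal of close pairs of prime factors, are used in \cite[Propositions 6.5 and 6.6]{BNPZ} for the last two of five cases. Arguments about close prime factors go back to Erd\H{o}s and Pomerance \cite{EP}. We have no need for the other exponential sum arguments of \cite{BNPZ}: the Buchstab decompositions, the Type I and Type II estimates, and the bilinear forms in short Kloosterman sums.

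\section{The covering problem}\label{sec:cover}

\subsection{Reduction to Proposition \ref{prop:cover}}

\begin{theorem}\label{thm:cover}
There are an integer $k\sim K$ and a residue class $\gamma$ modulo $M\coloneqq(k!)^2$ such that, for every $n>k$ with $n\equiv\gamma\pmod M$,
\begin{enumerate}
\item $\binom nk$ has no prime factor $\le k$;
\item for $0\le i<k$, the $k$-smooth part $g_i$ of $n-i$ satisfies $B\le g_i\le k!$.
\end{enumerate}
\end{theorem}

\begin{definition}
Given $k$, let $r_p\in[0,p)$ be the remainder of $k$ modulo $p$. A residue class modulo $p$ is \emph{allowed} if it contains none of $1,\dots,r_p$. For a set of primes $\mathcal R$, an \emph{$\mathcal R$-hole} is an integer $j\in[1,k]$ whose largest divisor free of primes from $\mathcal R$ is less than $B$.
\end{definition}

\begin{proposition}\label{prop:cover}
There are an integer $k\sim K$, a set $\mathcal R$ of primes in $[B,k]$, and allowed classes $a_p\pmod p$ for $p\in\mathcal R$, such that every $\mathcal R$-hole lies in one of these classes.
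\end{proposition}

\begin{remark}
It follows that the least $k$ with a cover of weight $B$, in the sense of \cite[Definition 5.3]{BNPZ}, is at most $B^{O(1)}$. This possibility was raised in \cite[Remark 5.4]{BNPZ}, where the bound obtained is $B^{O(B)}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cover} assuming Proposition \ref{prop:cover}]
Put $a_p=0$ for the primes $p\le k$ outside $\mathcal R$. For each $p\le k$, let $b_p\in[0,p)$ be congruent to $-a_p$ modulo $p$. Since $a_p$ is allowed, $r_p+b_p<p$. Thus $p$ divides none of $k+1,\dots,k+b_p$, and so $p\nmid\binom{k+b_p}{k}$.

Define $\gamma$ by requiring $\gamma\equiv-1-b_p\pmod{p^{2v}}$ for each $p\le k$, where $p^v\,\|\,k!$. If $n\equiv\gamma\pmod M$, then
\[
n-i\equiv-(i+1+b_p),\qquad F(n)\equiv(-1)^k\,k!\binom{k+b_p}{k}\pmod{p^{2v}}.
\]
The second congruence gives $p^v\,\|\,F(n)$. This proves (1), and shows that $g_0\cdots g_{k-1}=k!$.

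Now apply the first congruence with $j=i+1$. If $j$ is an $\mathcal R$-hole, then some $p\in\mathcal R$ divides $j+b_p$, and hence divides $n-i$. If not, then $j$ has a divisor $\ge B$ composed of primes with $b_p=0$, and this divisor divides $n-i$. In both cases $g_i\ge B$.
\end{proof}

\subsection{Tools for the proof of Proposition \ref{prop:cover}}

Define the \emph{depth} of an integer $j\in[1,k]$ to be $\Delta(j)\coloneqq\min(j,k+1-j)$. The map $j\mapsto k+1-j$ permutes the classes $1,\dots,r_p$ modulo $p$. Therefore
\begin{equation}\label{eq:allowed}
r_p<\Delta(j)\le p\quad\Longrightarrow\quad\text{the class of $j$ modulo $p$ is allowed.}
\end{equation}

Fix a prime $Q\sim K^{1/10000}$, so that $B\asymp Q^{1/3}$, and put
\[
H\coloneqq\lfloor Q^{1/2}\rfloor,\qquad Y\coloneqq Q^{100}.
\]
Call a prime \emph{medium} if it lies in $(2K^{1/100},K^{1/3}]$. Medium primes exceed $2Y$. The sum $\lambda$ of their reciprocals is $\log(100/3)+o(1)$, so $3.4<\lambda<3.6$.

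The next lemma combines Tur\'an's variance computation \cite{Tur} with the maximal partial sum argument familiar from Riesz's rising sun lemma.

\begin{lemma}\label{lem:choose}
There are integers $k\sim K$ and $1\le h\le H$ such that
\begin{enumerate}
\item for each integer $1\le v\le h$, at least $2v$ medium primes have $r_p<v$;
\item at least $2h+H$ medium primes have $r_p<h$;
\item some allowed class modulo $Q$ contains at least $Q^{98}$ primes from $(k-2Y,k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ uniformly at random among the $T\asymp K^{99/100}$ multiples of $Y$ in $(0.6K,0.9K]$. The blocks $(m-Y,m]$ contain $\gg K/\log K$ primes in total, and each contains at most $Y$. Hence, with probability $\gg1/\log K$,
\begin{equation}\label{eq:rich}
(m-Y,m]\text{ contains at least }Y/(\log K)^2\text{ primes.}
\end{equation}

For $0\le v\le H$, let $Z(v)$ be the number of medium primes with a multiple in $(m,m+v]$. Such a multiple is unique. Since $Y$ is coprime to the medium primes, a given one $p$ is counted by $Z(H)$ with probability $H/p+O(H/T)$. Two distinct ones $p,q$ are both counted with probability $H^2/(pq)+O(H^2/T)$. Thus
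\[
\mathbb E\,(Z(H)-\lambda H)^2\le\lambda H+O(H^2K^{2/3}/T)\ll H.
\]
By Chebyshev's inequality, $Z(H)<3H$ has probability $O(1/H)=o(1/\log K)$. We may therefore fix an $m$ that satisfies both \eqref{eq:rich} and $Z(H)\ge3H$.

Let $h\in\{0,\dots,H\}$ maximize $Z(h)-2h$, and put $k=m+h$. Then $Z(h)-2h\ge Z(H)-2H\ge H$, so $h\ge1$. Also $Z(h)-Z(h-v)\ge2v$ for $1\le v\le h$. Since $Z(h)-Z(h-v)$ is the number of medium primes with $r_p<v$, we obtain (1) and (2).

Finally, $Q\mid m$ gives $r_Q=h$. So at most $HY/Q\le YQ^{-1/2}$ integers of $(m-Y,m]$ lie in classes modulo $Q$ that are not allowed. Now (3) follows from \eqref{eq:rich} and the pigeonhole principle.
\end{proof}

\subsection{The proof of Proposition \ref{prop:cover}}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Take $k$ and $h$ from Lemma \ref{lem:choose}, and let $a_Q$ be the class in part (3). A $\{Q\}$-hole is a power of $Q$ times an integer less than $B$. There are $O(B)$ of these, and so at most $H$.

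Let $\mathcal D$ consist of all $j\in[1,k]$ of depth at most $h$, together with all $\{Q\}$-holes of depth at most $2Y$. Then $|\mathcal D|\le2h+H\le3H$. Go through $\mathcal D$ in order of increasing depth, and assign to each $j$ an unused medium prime $p$ with
\[
r_p<\min(\Delta(j),h).
\]
Parts (1) and (2) of the lemma make this possible: fewer than $2\Delta(j)$ elements precede $j$, and also fewer than $2h+H$. Put $a_p=j$. This class is allowed by \eqref{eq:allowed}, because $\Delta(j)\le2Y<p$.

Let $\mathcal R_1$ consist of $Q$ and the medium primes just used, and let $\mathcal U$ be the set of $\mathcal R_1$-holes outside $\mathcal D$. Each of these is a $\{Q\}$-hole times at most $100$ medium primes from $\mathcal R_1$, so
\[
|\mathcal U|\le H(3H+1)^{100}<Q^{98}.
\]
We claim that every $j\in\mathcal U$ has depth greater than $2Y$. If $j$ is a $\{Q\}$-hole, this holds because $j\notin\mathcal D$. Otherwise $j$ is a multiple of a medium prime $p\in\mathcal R_1$. The last multiple of $p$ in $[1,k]$ is $k-r_p$, which lies in $\mathcal D$ since $r_p<h$. Hence $p\le j\le k-p$, and the claim follows.

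Now assign to each $j\in\mathcal U$ its own prime $p\in(k-2Y,k]$ from the class $a_Q\pmod Q$, and put $a_p=j$. This class is allowed, since $r_p=k-p<2Y<\Delta(j)\le p$. Let $\mathcal R$ consist of $\mathcal R_1$ and these primes.

An $\mathcal R$-hole divisible by none of the new primes is an $\mathcal R_1$-hole. It therefore lies in $\mathcal D\cup\mathcal U$ and has been covered. An $\mathcal R$-hole divisible by a new prime $p$ equals $p$, because $p>k/2$. It therefore lies in the class $a_Q\pmod Q$.
\end{proof}

\section{Key propositions for the divisor problem}\label{sec:key}

Fix $k$, $\gamma$ and $M$ as in Theorem \ref{thm:cover}, and note that $k^\kappa\le B\le k$. Let $x$ satisfy
\[
L\coloneqq\log\log x\ge100k^2.
\]
In particular, $x$ is large. Put
\[
u\coloneqq e^{L/(10k)},\qquad y\coloneqq x^{1/u},\qquad z\coloneqq x^{1/u^2},\qquad \ell\coloneqq\lceil L^2\rceil,\qquad G\coloneqq z^\ell.
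\]
We have $u\ge e^{\sqrt L}\ge e^{10k}$, and hence $\log y/\log G=u/\ell\ge e^{5k}$. Also $u^2\le(\log x)^{1/10}$ and $M\le e^{k^2}$. It follows that
\begin{equation}\label{eq:sizes}
\begin{gathered}
\log z\ge(\log x)^{9/10}\ge L^2,\qquad M\le(\log x)^{1/100},\\
G^5\le y^{8^{-k}/3},\qquad y\le x^{1/(10k)}.
\end{gathered}
\end{equation}

Call a positive integer \emph{rough} if it is squarefree and has no prime factor $\le z$. Define
\[
P\coloneqq\prod_{k<p\le z}p,\qquad V\coloneqq\prod_{p\mid P}\Big(1-\frac kp\Big),\qquad U\coloneqq\sum_{\substack{d\le x\\ d\text{ rough}}}\frac{k^{\omega(d)}}d.
\]
For $p>k$ we have $(1-k/p)^{-1}\le1+2k^2/p$. Mertens's estimates give $\sum_{p\mid P}1/p\le L$ and
\begin{equation}\label{eq:UV}
V\ge e^{-L^2/50},\qquad U\le\prod_{z<p\le x}\Big(1+\frac kp\Big)\ll u^{2k}=(\log x)^{1/5}.
\end{equation}

We look for $n$ in the set
\[
\mathcal S\coloneqq\{n\sim x:\ n\equiv\gamma\ (\mathrm{mod}\ M),\ \gcd(F(n),P)=1\}.
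\]
For $n\in\mathcal S$, every prime factor of $\binom nk$ exceeds $z$, and so divides exactly one of $n,\dots,n-k+1$.

\begin{proposition}\label{prop:count}
Uniformly for rough $d\le x^{2/3}$, we have
\[
\#\Big\{n\in\mathcal S:\ d\ \Big|\ \binom nk\Big\}=(1+o(1))\,\frac{k^{\omega(d)}}d\cdot\frac{xV}{2M}.
\]
In particular, $|\mathcal S|=(1+o(1))\,xV/(2M)$.
\end{proposition}

This lets us discard the $n$ for which the small divisors of $\binom nk$ behave atypically.

\begin{proposition}\label{prop:regular}
Call $n\in\mathcal S$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $\binom nk$ is squarefree;
\item[(R2)] the primes $p\le y$ dividing $\binom nk$ have product at most $x^{1/3}$;
\item[(R3)] $\binom nk$ has no prime factors $p,q$ with $x^{1/(2k)}\le p<q\le py$ and $pq\le x^{2/3}$;
\item[(R4)] $\binom nk$ has no divisor $bD$ with $b<D\le2\,k!\,b$ and $D\le x^{1/3}$.
\end{enumerate}
Then all but $o(|\mathcal S|)$ elements of $\mathcal S$ are regular.
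\end{proposition}

Only the last proposition involves exponential sums.

\begin{proposition}\label{prop:hyperbola}
Let $D\le x^{1-1/k}$ be rough, and put $R=x/D$. Suppose that $D$ has a prime factor $q\in(y,R]$, and that its other prime factors are at most $R/y$. Let $\gcd(a,D)=1$ and $0\le i<k$. Then the number of pairs of positive integers $(r,t)$ with
\[
r\le R,\qquad t\le kD,\qquad rt\equiv a\ (\mathrm{mod}\ D),\qquad\gcd(F(rt+i),P)=1
\]
is $O(k^2RV/\log z)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:count}, \ref{prop:regular} and \ref{prop:hyperbola}]
Suppose that $n\in\mathcal S$ is regular and that $\binom nk$ has a divisor $d\in(n/B,n]$. Then $d$ is rough, and is the product of the $k$ numbers $\gcd(d,n-j)$, $0\le j<k$. Let $r=\gcd(d,n-i)$ be the largest of them, and write $d=rD$ and $n-i=rt$. Then $D$ is coprime to $n-i$, and $D\le d^{1-1/k}\le x^{1-1/k}$. Since $t/D=(n-i)/d$, we have
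\begin{equation}\label{eq:tD}
D/2\le t<BD\le kD.
\end{equation}

The $k$-smooth part $g_i$ of $n-i$ divides $t$. Put $b=t/g_i$. Then $b$ divides $\binom nk$ and is coprime to $D$, so $bD\mid\binom nk$. From \eqref{eq:tD} and $B\le g_i\le k!$ we get $b<D\le2\,k!\,b$. Hence $D>x^{1/3}$ by (R4). By (R2), the largest prime factor $q$ of $D$ then exceeds $y$.

Put $R=x/D$. The maximality of $r$ gives $q\le r\le R$. If another prime factor $p$ of $D$ exceeded $R/y$, we would have
\[
x^{1/(2k)}\le p<q\le py,\qquad (pq)^3\le R^2\cdot D^2=x^2,
\]
contrary to (R3). So $D$ satisfies the hypotheses of Proposition \ref{prop:hyperbola}.

Modulo each prime factor of $D$, we have $rt\equiv j-i$ for some $0\le j<k$ with $j\ne i$. Given $i$ and $D$, this confines $rt$ to at most $k^{\omega(D)}$ classes $a\pmod D$, all coprime to $D$. We apply Proposition \ref{prop:hyperbola} and sum over $i$, $D$ and $a$. As $n=rt+i$, the number of regular $n$ with a divisor $d$ as above is
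\[
\ll\frac{k^3UxV}{\log z}\ll\frac{k^3MU}{\log z}\,|\mathcal S|=o(|\mathcal S|),
\]
by Proposition \ref{prop:count}, \eqref{eq:sizes} and \eqref{eq:UV}.

Together with Proposition \ref{prop:regular}, this shows that $\binom nk$ has no divisor in $(n/B,n]\supseteq(nk^{-\kappa},n]$ for all but $o(|\mathcal S|)$ elements $n$ of the nonempty set $\mathcal S$. The theorem follows on replacing $x$ by $2x$.
\end{proof}

\section{Sieve methods, and the proofs of two key propositions}\label{sec:sieve}

Our $z$ is small enough that Brun's pure sieve suffices. We include the proof to make the uniformity in $k$ plain.

\begin{lemma}[Brun's pure sieve]\label{lem:sieve}
Let $\mathcal A$ be a finite sequence of integers, let $X,E\ge0$, and let $\beta$ be multiplicative with $0\le\beta(p)\le(k+1)/p$ for $p\mid P$. Suppose that, for every $g\mid P$ with $g\le G$, the number of terms of $\mathcal A$ divisible by $g$ is $\beta(g)X+O(E)$. Then the number of terms coprime to $P$ is
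\[
X\prod_{p\mid P}(1-\beta(p))+O\big(Xe^{-L^2}+GE\big).
\]
\end{lemma}

\begin{proof}
For every integer $m\ge0$ we have the Bonferroni inequality
\[
\Big|\mathbf 1(m=0)-\sum_{0\le j<\ell}(-1)^j\binom mj\Big|\le\binom m\ell;
\]
indeed, the left side equals $\binom{m-1}{\ell-1}$ when $m\ge1$. Let $\Sigma_j$ be the sum of $\beta(g)$ over $g\mid P$ with $\omega(g)=j$. For $j\le\ell$, all such $g$ are at most $G$. Take $m$ to be the number of primes $p\mid P$ dividing a term of $\mathcal A$, and sum over $\mathcal A$. The required count is then
\[
X\sum_{0\le j<\ell}(-1)^j\Sigma_j+O(X\Sigma_\ell+GE).
\]
Next take $m$ to be the number of successes in independent trials with probabilities $\beta(p)$, $p\mid P$. Taking expectations gives
\[
\prod_{p\mid P}(1-\beta(p))=\sum_{0\le j<\ell}(-1)^j\Sigma_j+O(\Sigma_\ell).
\]
Finally, $\Sigma_\ell\le((k+1)L)^\ell/\ell!\le(e(k+1)L/\ell)^\ell\le e^{-L^2}$.
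\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

\begin{proof}
The conditions $n\equiv\gamma\pmod M$ and $d\mid\binom nk$ define $k^{\omega(d)}$ classes modulo $Md$, and $Md$ is coprime to $P$. Apply Lemma \ref{lem:sieve} to the values $F(n)$ with $n\sim x$ in one such class. By the Chinese remainder theorem we may take $\beta(p)=k/p$, $X=x/(2Md)$ and $E=G$. Since $X\ge x^{1/4}$, the error $O(Xe^{-L^2}+G^2)$ is $o(XV)$ by \eqref{eq:sizes} and \eqref{eq:UV}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:regular}}

\begin{proof}
If (R1) fails, then $p^2\mid n-i$ for some $i$ and some $p>z$. This happens for $O(kx/z)=o(|\mathcal S|)$ values of $n$. For the other conditions we use Proposition \ref{prop:count} and Mertens's estimates, in particular
\begin{equation}\label{eq:mertens}
\sum_{w<p\le Aw}\frac1p\ll\frac{\log A}{\log w}\qquad(A,w\ge2).
\end{equation}

The logarithm of the product in (R2) has mean value $\ll\sum_{p\le y}k(\log p)/p\ll(k/u)\log x$ on $\mathcal S$. By Markov's inequality, (R2) fails for a proportion $O(k/u)=o(1)$ of $\mathcal S$.

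By \eqref{eq:mertens}, the proportion of $\mathcal S$ for which (R3) fails is
\[
\ll\sum_{x^{1/(2k)}\le p\le x}\frac kp\sum_{p<q\le py}\frac kq\ll k\log k\cdot\frac{k^2}u=o(1).
\]

Suppose that (R1) holds and (R4) fails. Then $bD$ is rough and at most $x^{2/3}$. As $D>b\ge1$, we may write $D=pD'$ with $p>z$. Given $b$ and $D'$, the prime $p$ lies in $(b/D',2\,k!\,b/D']$. By \eqref{eq:mertens}, the proportion of such $n$ is
\[
\ll U^2\cdot\frac{k\log(2\,k!)}{\log z}\ll\frac{k^3}{(\log x)^{1/2}}=o(1).\qedhere
\]
\end{proof}

\section{Short Kloosterman sums, and the last key proposition}\label{sec:exp}

\subsection{Tools for exponential sums}

We start with two standard results.

\begin{lemma}[Erd\H{o}s--Tur\'an inequality]\label{lem:ET}
Let $\theta_1,\dots,\theta_N$ be real numbers, let $\alpha>0$, and let $A\ge1$. The number of pairs $(\nu,m)$ with $1\le\nu\le N$, $m\in\mathbb Z$ and $0<\theta_\nu+m\le\alpha$ is
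\[
\alpha N+O\Big(\frac NA+\sum_{1\le h\le A}\frac1h\Big|\sum_{\nu=1}^Ne(h\theta_\nu)\Big|\Big).
\]
\end{lemma}

\begin{proof}
For $\alpha\le1$, see \cite[Chapter 1]{Mon}. Increasing $\alpha$ by $1$ adds exactly $N$ to the count.
\end{proof}

\begin{lemma}[Weil bound]\label{lem:weil}
Let $q$ be prime, and let $f$ be a rational function over $\mathbb F_q$ with at least one simple pole, whose numerator and denominator have degree at most $m$. Then $\sum_r e(f(r)/q)\ll m\sqrt q$, where $r$ runs over the elements of $\mathbb F_q$ that are not poles.
\end{lemma}

\begin{proof}
See \cite[Theorem 2]{MM} or \cite[Lemma 4.2]{Poly}. The simple pole excludes the degenerate case $f=g^q-g+c$.
\end{proof}

The next lemma is a form of the $q$-van der Corput estimate; compare \cite[Theorem 2]{HB} and \cite[Lemma 10.2]{BNPZ}. Allowing arbitrary periodic factors keeps the induction short.

\begin{lemma}[Differencing]\label{lem:vdc}
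Let $q>2^J$ be a prime with $y\le q\le R$, and suppose $q\nmid a$. For $1\le j\le J$, let $f_j\colon\mathbb Z\to\mathbb C$ satisfy $|f_j|\le1$ and have a period $s_j\le R/y$ with $q\nmid s_j$. Then
\[
\sum_{\substack{1\le r\le R\\ q\nmid r}}f_1(r)\cdots f_J(r)\,e\Big(\frac{a\overline r}q\Big)\ll Ry^{-2^{-J}/3}.
\]
\end{lemma}

\begin{proof}
Set $\overline0=0$ in $\mathbb F_q$ and drop the condition $q\nmid r$. This changes the sum by at most $R/y$. By a \emph{phase of order $m$} we mean a function
\[
\psi(r)=\sum_{b\in\mathbb F_q}c_b\,\overline{r-b}\qquad(c_b\in\mathbb F_q)
\]
in which at least one and at most $m$ of the $c_b$ are nonzero. If $m<q$ and $q\nmid v$, then $\psi(r+v)-\psi(r)$ is a phase of order $2m$. Indeed, its coefficients are $c_{b+v}-c_b$, and these cannot all vanish, since $b\mapsto c_b$ is not constant.

For $0\le j\le J$, let $\sigma_j\le1$ be the supremum of
\[
\frac1R\Big|\sum_{r\in I}f_1(r)\cdots f_j(r)\,e(\psi(r)/q)\Big|
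\]
over all intervals $I\subseteq[1,R]$, all phases $\psi$ of order $2^{J-j}$, and all functions $f_1,\dots,f_j$ bounded by $1$ with periods $s_1,\dots,s_j$. We must bound $\sigma_J$.

For a phase $\psi$ of order $2^J$ and any $c\in\mathbb F_q$, Lemma \ref{lem:weil} gives $\sum_{r\in\mathbb F_q}e((\psi(r)+cr)/q)\ll2^J\sqrt q$. By Fourier expansion modulo $q$, the sum of $e(\psi(r)/q)$ over at most $q$ consecutive integers is $O(2^J\sqrt q\log q)$. Since $y\le q\le R$, it follows that
\[
\sigma_0\ll2^Jq^{-1/2}\log q\ll2^Jy^{-1/3}.
\]

Now let $j\ge1$ and $N=\lfloor y\rfloor$. Write a sum in the definition of $\sigma_j$ as $S=\sum_rf_j(r)w(r)$, where $w(r)=\mathbf 1(r\in I)f_1(r)\cdots f_{j-1}(r)e(\psi(r)/q)$. By periodicity,
\[
NS=\sum_rf_j(r)\sum_{0\le h<N}w(r+hs_j),
\]
and at most $2R$ values of $r$ contribute. With $w^*$ the complex conjugate of $w$, Cauchy--Schwarz gives
\[
N^2|S|^2\le2R\sum_{0\le h,h'<N}\Big|\sum_rw(r+(h-h')s_j)\,w^*(r)\Big|.
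\]
The inner sum is at most $R$ when $h=h'$. Otherwise $q\nmid(h-h')s_j$, and the inner sum is one of those in the definition of $\sigma_{j-1}$. Hence
\[
\sigma_j^2\le2/N+2\sigma_{j-1}.
\]
Put $\epsilon=\max(\sigma_0,1/N)\le1$. Induction gives $\sigma_j\le4\epsilon^{2^{-j}}$, and the lemma follows because $\epsilon\ll2^Jy^{-1/3}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hyperbola}}

\begin{proof}
Let $\mathcal H$ be the set of pairs of positive integers $r\le R$, $t\le kD$ with $rt\equiv a\pmod D$, and put $X=kR\varphi(D)/D$. Let $g\mid P$ with $g\le G$, so that $\gcd(g,D)=1$. We claim that, for all $r_0$ and $t_0$,
\begin{equation}\label{eq:equi}
\#\{(r,t)\in\mathcal H:\ r\equiv r_0,\ t\equiv t_0\ (\mathrm{mod}\ g)\}=\frac X{g^2}+O\Big(\frac R{G^4}\Big).
\end{equation}

Let $\mathcal T$ be the set of positive integers $r\le R$ with $r\equiv r_0\pmod g$ and $\gcd(r,D)=1$. For $r\in\mathcal T$, the conditions on $t$ say that
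\[
0<\frac t{gD}\le\frac kg,\qquad \frac t{gD}\equiv\frac{a\,\overline{gr}}D+\frac{t_0\overline D}g\pmod1.
\]
By Lemma \ref{lem:ET}, the left side of \eqref{eq:equi} is therefore
\begin{equation}\label{eq:afterET}
\frac kg|\mathcal T|+O\Big(\frac R{G^4}+\sum_{1\le h\le G^4}\frac{|S_h|}h\Big),\qquad S_h\coloneqq\sum_{r\in\mathcal T}e\Big(\frac{ha\,\overline{gr}}D\Big).
\end{equation}
M\"obius inversion gives $|\mathcal T|=R\varphi(D)/(gD)+O(2^{\omega(D)})$. As $\omega(D)\le u^2\le(\log x)^{1/10}$, we have $k2^{\omega(D)}\le z\le R/G^4$ by \eqref{eq:sizes}. So the main term in \eqref{eq:afterET} is $X/g^2+O(R/G^4)$.

To bound $S_h$, write $D/q=s_1\cdots s_{J-1}$ with each $s_j\le R/y$, using as few factors as possible. Any two of the factors have product exceeding $R/y\ge x^{9/(10k)}$, so $J\le20k/9+2\le3k$. The numbers $q,s_1,\dots,s_{J-1}$ are pairwise coprime, because $D$ is squarefree. By the Chinese remainder theorem, $S_h$ is thus a sum of the kind in Lemma \ref{lem:vdc}, with
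\[
f_j(r)=\mathbf 1(\gcd(r,s_j)=1)\,e(a_j\overline r/s_j)\qquad(j<J)
\]
for certain integers $a_j$, and with $f_J$ the indicator function of $r_0$ modulo $s_J=g\le R/y$. The coefficient of $\overline r/q$ is nonzero modulo $q$, since $h\le G^4<q$ and $\gcd(a,D)=1$. Also $q>z>8^k\ge2^J$. Hence, by the lemma and \eqref{eq:sizes},
\[
S_h\ll Ry^{-8^{-k}/3}\le R/G^5.
\]
Inserting this in \eqref{eq:afterET} proves \eqref{eq:equi}.

We now sieve the sequence $F(rt+i)$, $(r,t)\in\mathcal H$. For $p\mid P$, we have $p\nmid F(rt+i)$ exactly when $rt$ avoids $k$ given classes modulo $p$, one of which is zero. This holds for $(p-1)(p-k)$ of the $p^2$ pairs $(r,t)$ modulo $p$. Summing \eqref{eq:equi} over at most $g^2$ pairs $(r_0,t_0)$, we see that Lemma \ref{lem:sieve} applies with
\[
1-\beta(p)=\Big(1-\frac1p\Big)\Big(1-\frac kp\Big),\qquad E=\frac R{G^2}.
\]
Since $X\le kR$ and $\prod_{p\mid P}(1-1/p)\ll\log k/\log z$, the number of pairs to be counted is
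\[
\ll\frac{kRV\log k}{\log z}+kRe^{-L^2}+\frac RG\ll\frac{k^2RV}{\log z},
\]
by \eqref{eq:sizes} and \eqref{eq:UV}.
\end{proof}

\end{document}
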